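# Answering Regular Path Queries over Finite Models of $\mathcal{SQ}$ Ontologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entailment of positive existential two-way regular path queries over the finite models of ontologies that count along transitive roles. We show that the problem is 2ExpTime-complete for $\mathcal{SQ}$. It remains so, over finite and over unrestricted models, if we add nominals and allow inverses, regular expressions and loops on the roles that are not counted. As a by-product, finite satisfiability of propositional dynamic logic with loops and converse is ExpTime-complete.

## 1 Introduction

In ontology-based data access, incomplete data is combined with an ontology written in a description logic (DL), and queries are answered with respect to all models of the two. Biomedical ontologies often need to count the parts of an object, and parthood is transitive. The DL $\mathcal{SQ}$ supports this by admitting number restrictions on transitive roles. Gutiérrez-Basulto, Ibáñez-García, and Jung (2018) proved that entailment of *positive existential two-way regular path queries* (PRPQs) over $\mathcal{SQ}$ is 2ExpTime-complete. The bound was later extended to nominals and, separately, to controlled inverse roles (Gogacz et al. 2019). The data complexity for $\mathcal{SQ}$ is coNP-complete (Gutiérrez-Basulto et al. 2023).

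These results on PRPQs all admit infinite models. The systems being described are finite, however, and this affects the answers. Suppose that every vessel feeds a vessel and is, in a transitive sense, part of exactly one organ:

$$\mathcal T=\{\ \mathsf{Vessel}\sqsubseteq \exists\,\mathsf{feeds}.\mathsf{Vessel}\sqcap(=1\ \mathsf{partOf}.\mathsf{Organ})\ \}.$$

Given $\mathsf{Vessel}(a)$, every finite model contains an organ that supplies itself, that is, it satisfies

$$\exists x\,(\mathsf{Organ}?\cdot\mathsf{partOf}^-\cdot\mathsf{feeds}\cdot\mathsf{feeds}^*\cdot\mathsf{partOf})(x,x).$$

The query fails in an infinite chain of vessels that lie in different organs.

Finite entailment was left open in the 2018 paper, and the complexity bounds obtained since restrict the queries. For $\mathcal{SOQ}$, the problem is 2ExpTime-complete for queries without regular expressions (Gogacz et al. 2019). Transitive closures of roles in queries are treated by Danielski and Kieroński (2019) and Gogacz et al. (2020). For one-way regular expressions, 2ExpTime-completeness is known for $\mathcal{ALC}$ (Gutiérrez-Basulto et al. 2022). Later work adds inverses or counting on non-transitive roles, and handles two-way queries under further restrictions (Gutiérrez-Basulto et al. 2024). Bednarczyk and Swoboda (2026) also report a decidability result of Gutowski (2026) for conjunctive regular path queries, without a complexity bound; we know it only from their description. We are aware of no complexity bound for finite entailment of arbitrary PRPQs, even over $\mathcal{ALC}$.

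The obstacle is that finite models are forced to contain cycles, which a regular expression can detect whatever their length. The same obstacle has kept open the finite satisfiability problem for propositional dynamic logic (PDL) with loops (Danecki 1984; Göller, Lohrey, and Lutz 2009). Bednarczyk and Swoboda (2026) recently settled the fragment in which negated non-atomic loops have the form $\mathsf{loop}(\mathcal E^+)$.

In this paper we prove that PRPQ entailment is 2ExpTime-complete over both finite and unrestricted models, for a logic $\mathcal{SOQ}_{\mathsf{loop}}$ that contains $\mathcal{SOQ}$, $\mathcal{SOI}$, and PDL with loops and converse. The proof has three steps. (*i*) We represent countermodels by graphs of small overlapping interpretations, annotated with information about the query (Section 3.1). (*ii*) We show that a finite annotated graph can be turned into a finite countermodel if it is *stratified*, a condition on its cycles (Section 3.2). This is the central step, and it uses a theorem of Herwig and Lascar (2000) on free groups. (*iii*) We recognize these graphs with an alternating automaton and apply Bojańczyk's (2002) emptiness test over finite graphs (Section 4). The upper bounds rely on published results only through Facts 1 and 2 below.

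## 2 Preliminaries

**Syntax.** We use concept names $A,B$, individual names $a,b$, and role names $r$. Each role name is designated as transitive or non-transitive. The *concepts* $C$ and *path expressions* $\mathcal E$ of $\mathcal{SOQ}_{\mathsf{loop}}$ are generated by

$$C ::= A\mid\{a\}\mid\neg C\mid C\sqcap C\mid(\leqslant n\ r.C)\mid\mathsf{loop}(\mathcal E),$$
$$\mathcal E ::= r\mid r^-\mid C?\mid\mathcal E\cdot\mathcal E\mid\mathcal E\cup\mathcal E\mid\mathcal E^*,$$

with $n$ in binary. We call $r$, $r^-$ and $C?$ *letters*, and use the usual abbreviations such as $(\geqslant n\ r.C)$ and $\forall r.C$.

A *TBox* $\mathcal T$ is a finite set of concept inclusions (CIs) $C\sqsubseteq C'$. A role name $r$ is *counted* if $\mathcal T$ has a subconcept $(\leqslant n\ r.C)$. We require that no counted role name, and no inverse of one, is a letter of a path expression in $\mathcal T$. Tests $C?$ may contain number restrictions. An *ABox* $\mathcal A$ is a finite non-empty set of assertions $A(a)$ and $r(a,b)$, and $\mathcal K=(\mathcal T,\mathcal A)$ is a *knowledge base* (KB). Dropping $\mathsf{loop}$ gives $\mathcal{SOQ}$, and also dropping nominals gives $\mathcal{SQ}$.

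**Semantics.** A *structure* $\mathcal I$ interprets concept names as subsets of a domain $\Delta^{\mathcal I}$ and role names as binary relations. Every individual name of the input denotes itself. A structure is an *interpretation* if transitive role names denote transitive relations. We write $\mathcal I^+$ for the interpretation obtained by closing these relations transitively. Concepts, path expressions and models have their standard meaning, with

$$\mathsf{loop}(\mathcal E)^{\mathcal I}=\{d\mid(d,d)\in\mathcal E^{\mathcal I}\}.$$

The concept $\exists\mathcal E.C$ is expressed by $\mathsf{loop}(\mathcal E\cdot C?\cdot U^*)$, where $U$ is the union of the role letters of $\mathcal E$ and their inverses. Hence the logic contains $\mathcal{SOI}$ and PDL with loops and converse.

**Query Language.** A *PRPQ* is a sentence $\varphi=\exists\mathbf x\,\psi$, where $\psi$ is built with $\wedge$ and $\vee$ from atoms $\mathcal E(t,t')$. Here $t,t'$ are variables or individual names, and the tests in $\mathcal E$ are concept names. Queries may use *all* roles in both directions. They are preserved under homomorphisms. A *countermodel* is a model of $\mathcal K$ that does not satisfy $\varphi$. We write $\mathcal K\models\varphi$ if there is no countermodel, and $\mathcal K\models_{\mathsf{fin}}\varphi$ if there is no finite one.

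**Normal Form.** We may assume that $\varphi$ has no individual names, that all tests are concept names, and that each CI has one of these forms:

- (T1) $A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j$ with $i,j\ge0$, or $A\equiv\{a\}$;
- (T2) $A\sqsubseteq(\leqslant n\ r.B)$, or $A\sqsubseteq\forall r.A$;
- (T3) $A\sqsubseteq(\geqslant n\ r.B)$;
- (T4) $A\sqsubseteq\mathsf{loop}(\mathcal E)$.

We may also assume that, for transitive $r$, each CI $A\sqsubseteq(\leqslant n\ r.B)$ is accompanied by $A\sqsubseteq\forall r.A$.

To achieve this, introduce complementary names $X_C,\bar X_C$ for each subconcept $C$. Replace each test $C?$ by $X_C?$ and each CI $C\sqsubseteq C'$ by $X_C\sqsubseteq X_{C'}$. Concept names, nominals and Boolean operators are defined using (T1). For $C=(\leqslant n\ r.C')$, add $X_C\sqsubseteq(\leqslant n\ r.X_{C'})$ and $\bar X_C\sqsubseteq(\geqslant n{+}1\ r.X_{C'})$. If $r$ is transitive, add also their consequence $X_C\sqsubseteq\forall r.X_C$. For $C=\mathsf{loop}(\mathcal E)$, add $X_C\sqsubseteq\mathsf{loop}(\mathcal E)$ to $\mathcal T$ and the disjunct $\exists x\,(\bar X_C?\cdot\mathcal E)(x,x)$ to $\varphi$. In a countermodel, each $X_C$ then has the same extension as $C$. Finally, replace each individual name $a$ in $\varphi$ by a variable that is required to satisfy a fresh name $A_a\equiv\{a\}$. This takes polynomial time and preserves both kinds of entailment. Let $\mathsf{Ind}$ be the set of individual names in the resulting KB.

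In $\varphi$ we further replace $r$ by $r\cdot r^*$ and $r^-$ by $r^-\cdot(r^-)^*$, for all transitive $r$. Then, for every structure $\mathcal I$,

$$\mathcal I\models\varphi\quad\text{iff}\quad\mathcal I^+\models\varphi.\tag{$*$}$$

Translate each path expression of $\mathcal T$ and $\varphi$ into an NFA with $\varepsilon$-moves that has one initial state $s$ and one final state $t\ne s$. Let $\mathfrak B$ be the disjoint union of these NFAs and $S$ its set of states. We write $\mathfrak B_{s,t}$ in place of the expression. A *step* $(d,s)\to(e,t)$ in $\mathcal I$ is given by a transition from $s$ to $t$ on a letter that relates $d$ to $e$ in $\mathcal I$, or by an $\varepsilon$-move if $d=e$. Let $\Rightarrow_{\mathcal I}$ be the reflexive transitive closure of the step relation. Thus $\mathfrak B_{s,t}(d,e)$ holds iff $(d,s)\Rightarrow_{\mathcal I}(e,t)$.

By distributivity, $\varphi$ is a disjunction of $m$ conjunctive queries $q$, its *disjuncts*, with at most $k$ atoms each. Here $k$ is polynomial and $m$ at most exponential in the input.

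**Additional Notation for Transitive Roles.** For each counted $r$, fix a fresh concept name $\mathsf{In}_r$. It will mark the elements that may have $r$-predecessors. Write $d\rightsquigarrow_{\mathcal I}e$ if there is a CI $A\sqsubseteq(\leqslant n\ r.B)$ with $r$ transitive such that

$$d\in(A\sqcap\mathsf{In}_r)^{\mathcal I},\qquad e\in B^{\mathcal I},\qquad(d,e)\in r^{\mathcal I}.$$

This is a variant of the relation used by Gutiérrez-Basulto, Ibáñez-García, and Jung (2018). Let $\theta$ be the number of CIs $A\sqsubseteq(\leqslant n\ r.B)$ and $\nu$ the sum of their numbers. Let $\mu$ be 3 plus the sum of the numbers in the CIs (T3). Put

$$W=(|\mathsf{Ind}|+\mu)(1+\nu)^\theta,$$

and fix a set $\mathsf{Pos}\supseteq\mathsf{Ind}$ of $2W$ *positions*.

## 3 Graph Decompositions

Algorithms for unrestricted entailment search for tree-like countermodels. Two difficulties arise when the countermodel has to be finite.

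**Example 1.** Let $\mathcal T=\{\top\sqsubseteq\exists r.\top\}$ with $r$ non-transitive. The infinite chain refutes both $\exists x\,(r\cdot r^*)(x,x)$ and $\exists x\,(r\cdot(r\cdot r)^*)(x,x)$. The first query holds in all finite models, while the second fails on an even cycle. So only some tree-like countermodels can be folded into finite ones.

Moreover, unwanted cycles cannot be removed by unfolding the model itself. Let $r$ now be transitive, and let $d\in(\leqslant1\ r.B)$ reach an element of $B$ along two paths. Unfolding this diamond gives $d$ two successors in $B$.

We therefore unfold a graph whose nodes carry small interpretations. Such graphs were used by Bárány and Bojańczyk (2012) for guarded fixpoint logic. All our graphs are undirected, connected, and free of self-loops.

A *bag* is an interpretation $\mathcal M$ of the symbols of $\mathcal K$ and $\varphi$ and the names $\mathsf{In}_r$ such that:

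- $\mathsf{Ind}\subseteq\Delta^{\mathcal M}\subseteq\mathsf{Pos}$;
- $\mathcal M$ satisfies $\mathcal A$ and all CIs (T1) and (T2);
- for counted $r$, every element with an $r$-predecessor belongs to $\mathsf{In}_r$.

A position $p$ is *fulfilled* in $\mathcal M$ if $p\in\Delta^{\mathcal M}$ and all CIs (T3) hold at $p$.

**Definition 1.** A *graph decomposition* is a graph with a bag $\mathcal M_u$, of domain $\Delta_u$, at each node $u$, such that for all nodes $u$ and neighbors $v$ of $u$:

- (D1) $\mathcal M_u$ and $\mathcal M_v$ induce the same interpretation on $\Delta_u\cap\Delta_v$;
- (D2) if $p\in\Delta_u\cap\Delta_v$ and $p\rightsquigarrow_{\mathcal M_u}p'$, then $p'\in\Delta_v$;
- (D3) every $p\in\Delta_u$ is fulfilled in the bag of some neighbor of $u$;
- (D4) for every CI $A\sqsubseteq\mathsf{loop}(\mathfrak B_{s,t})$ and every $p\in A^{\mathcal M_u}$, there are a walk $u=u_0,\dots,u_\ell$ and pairs $(p,s)=\xi_0,\dots,\xi_\ell=(p,t)$ such that, for $1\le i\le\ell$, we have $p\in\Delta_{u_i}$ and $\xi_{i-1}\to\xi_i$ is a step in $\mathcal M_{u_i}$.

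A position shared by neighbors stands for one domain element. Condition (D2) makes an element travel together with the successors on which its at-most restrictions depend.

We next add information about the query. The *ports* of $u$ are the elements of $P_u=\Delta_u\times S$. For a disjunct $q$ and $X\subseteq\mathsf{var}(q)$, let $\partial X$ be the set of atoms of $q$ with one variable in $X$ and the other outside $X$. An atom $\mathfrak B_{s,t}(x,y)\in\partial X$ *leaves* $X$ if $x\in X$, and *enters* $X$ otherwise.

A *partial match* at $u$ is a triple $(q,X,\sigma)$ with $X\neq\emptyset$ and $\sigma:\partial X\to P_u$. It records that the variables in $X$ have been placed, and that the path of each $\beta\in\partial X$ has been traced from $X$ as far as the port $\sigma(\beta)$. Similar summaries underlie the query automaton of the 2018 paper.

**Definition 2.** A *certificate* is a graph decomposition with a preorder $\le_u$ on $P_u$ and a set $\Pi_u$ of partial matches at each node $u$, such that for all nodes $u$ and neighbors $v$ of $u$:

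- (C1) $\le_u$ contains all steps of $\mathcal M_u$, and $\le_u$ and $\le_v$ agree on $P_u\cap P_v$.
- (C2) If $x\in\mathsf{var}(q)$, $p\in\Delta_u$, and $(p,s)\le_u(p,t)$ for all atoms $\mathfrak B_{s,t}(x,x)$ of $q$, then $(q,\{x\},\sigma)\in\Pi_u$. Here $\sigma$ maps each leaving atom $\mathfrak B_{s,t}(x,y)$ to $(p,s)$ and each entering atom $\mathfrak B_{s,t}(y,x)$ to $(p,t)$.
- (C3) If $(q,X,\sigma)\in\Pi_u$, with $\sigma(\beta)\le_u\sigma'(\beta)$ for all leaving $\beta$ and $\sigma'(\beta)\le_u\sigma(\beta)$ for all entering $\beta$, then $(q,X,\sigma')\in\Pi_u$.
- (C4) If $(q,Y,\sigma_Y),(q,Z,\sigma_Z)\in\Pi_u$, the sets $Y,Z$ are disjoint, and $\sigma_Y,\sigma_Z$ agree on $\partial Y\cap\partial Z$, then $(q,Y\cup Z,\sigma)\in\Pi_u$. Here $\sigma$ is the restriction of $\sigma_Y\cup\sigma_Z$ to $\partial(Y\cup Z)$.
- (C5) If $(q,X,\sigma)\in\Pi_u$ and the range of $\sigma$ lies in $P_v$, then $(q,X,\sigma)\in\Pi_v$.
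- (C6) $(q,\mathsf{var}(q),\emptyset)\notin\Pi_u$ for every disjunct $q$.

The *port graph* of a certificate is the directed graph with vertices $(u,\xi)$, for $\xi\in P_u$, and two kinds of arcs:

- *inner arcs* $(u,\xi)\to(u,\xi')$, whenever $\xi\le_u\xi'$;
- *crossing arcs* $(u,\xi)\to(v,\xi)$, whenever $u,v$ are neighbors and $\xi\in P_u\cap P_v$.

Paths may be empty and may repeat vertices. An inner arc is *strict* if $\xi'\not\le_u\xi$. Every arc that is not strict has a reverse arc. The certificate is *stratified* if no strict arc lies on a closed path.

A *port match* of $q$ assigns to each variable $x$ a node $u_x$ and a position $p_x\in\Delta_{u_x}$, such that for each atom $\mathfrak B_{s,t}(x,y)$ there is a path from $(u_x,(p_x,s))$ to $(u_y,(p_y,t))$. A certificate is *match-free* if no disjunct has a port match. Certificates need not be match-free, because Conditions (C2)–(C6) can overlook matches that run around cycles of the graph.

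### 3.1 Characterizing Countermodels

Our first result is that stratification captures exactly the difference between the two semantics.

**Theorem 1.** *Let $\mathcal K$ and $\varphi$ be in normal form.*

1. *$\mathcal K\not\models\varphi$ iff there is a certificate.*
2. *$\mathcal K\not\models_{\mathsf{fin}}\varphi$ iff there is a finite stratified certificate.*

The following three lemmas are proved in the appendix.

**Lemma 1.** *If there is a countermodel, then there is a stratified certificate, which is finite if the countermodel is.*

**Lemma 2.** *If there is a match-free certificate, then there is a countermodel, which is finite if the certificate is.*

**Lemma 3.** *Every certificate whose graph is a tree is match-free.*

Lemma 1 gives both "only if" directions. For the converse directions we use covers built from groups, as in (Otto 2004).

Let $G$ be a certificate with node set $V$. Fix a spanning tree, orient the remaining edges, and let $F$ be the free group on these edges. For neighbors $u,v$, put $\lambda(u,v)=1$ if their edge is in the spanning tree. Otherwise let $\lambda(u,v)$ be the edge or its inverse, according to its orientation.

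For a normal subgroup $N$ of $F$, the *cover* $G_N$ has nodes $V\times F/N$. It has an edge between $(u,\gamma N)$ and $(v,\gamma\lambda(u,v)N)$ for all neighbors $u,v$ and all $\gamma\in F$. Each node $(u,\gamma N)$ carries $\mathcal M_u$, $\le_u$ and $\Pi_u$. The graph $G_N$ is connected, and the neighbors of $(u,\gamma N)$ correspond bijectively to those of $u$. In particular, walks lift from $G$ to $G_N$. Hence $G_N$ is again a certificate.

For $N=\{1\}$, the cover is a tree: it is the Cayley graph of $F$ with each vertex replaced by a copy of the spanning tree. Lemmas 3 and 2 now prove Point 1 of the theorem. Point 2 follows from Lemma 2 and the next lemma.

**Lemma 4.** *Every finite stratified certificate has a finite match-free cover.*

### 3.2 Finite Covers

We use the following result. It generalizes the theorem of Ribes and Zalesskii (1993) and is closely related to that of Ash (1991).

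**Fact 1** (Herwig and Lascar 2000, Theorem 3.3). *Let $F$ be a finitely generated free group, and let $H_1,\dots,H_n$ be finitely generated subgroups. Consider a finite system of equations of the form $xH_i=ygH_i$, with unknowns $x,y$ and constants $g\in F$. If the system has no solution in $F$, then there are subgroups $H_i'\supseteq H_i$ of finite index in $F$ such that it still has no solution after each $H_i$ is replaced by $H_i'$.*

Stratification is what makes Fact 1 applicable, since it turns the labels of closed paths into a group. The same passage from submonoids to subgroups occurs in the computation of profinite closures of rational sets (Pin and Reutenauer 1991).

*Proof of Lemma 4.* Let $G$ be finite and stratified. Label each inner arc of its port graph by $1\in F$, and each crossing arc from $u$ to $v$ by $\lambda(u,v)$. The label of a path is the product of the labels of its arcs. The vertices of the port graph of $G_N$ are pairs $(c,\gamma N)$, with $c$ a vertex of the port graph of $G$. There is a path from $(c,\gamma N)$ to $(c',\gamma'N)$ iff $\gamma'\in\gamma gN$ for the label $g$ of some path from $c$ to $c'$.

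Let $H_c$ be the set of labels of closed paths at $c$. By stratification, every arc within the strongly connected component of $c$ has a reverse arc, and the reverse arc has the inverse label. Hence $H_c$ is a subgroup of $F$.

The group $H_c$ is finitely generated. For each $c'$ in the component, choose a path from $c$ to $c'$, with label $g_{c'}$, where $g_c=1$. For each arc $c'\to c''$ of the component, with label $g$, the element $g_{c'}\,g\,g_{c''}^{-1}$ lies in $H_c$. The label of any closed path at $c$ is a telescoping product of these finitely many elements.

Every path is obtained from a simple path $c_0,\dots,c_\ell$ by inserting a closed path at each vertex. If $g_1,\dots,g_\ell$ are the labels of the arcs of the simple path, then the labels of the paths so obtained form the set

$$H_{c_0}\,g_1\,H_{c_1}\cdots g_\ell\,H_{c_\ell}.$$

A *plan* consists of a disjunct $q$, a port match $(u_x,p_x)_x$ of $q$ in $G$, and a simple path witnessing each atom. There are finitely many plans. With a plan we associate a system of equations that has an unknown $\gamma_x$ for each variable $x$. For each atom $\mathfrak B_{s,t}(x,y)$, with simple path as above, it has further unknowns $z_0,\dots,z_\ell$ and the equations

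$$z_0H_{c_0}=\gamma_xH_{c_0},\qquad z_iH_{c_i}=z_{i-1}g_iH_{c_i}\quad(1\le i\le\ell),\qquad\gamma_yH_{c_\ell}=z_\ell H_{c_\ell}.$$

To solve the system *modulo $N$* means to solve it with each $H_c$ replaced by $H_cN$. Since $N$ is normal, the equations of an atom can be solved modulo $N$, for given $\gamma_x$ and $\gamma_y$, iff

$$\gamma_y\in\gamma_x\,H_{c_0}\,g_1\,H_{c_1}\cdots g_\ell\,H_{c_\ell}\,N.$$

Consequently, $G_N$ has a port match iff the system of some plan is solvable modulo $N$. The match places $x$ at position $p_x$ of the node $(u_x,\gamma_xN)$.

By Lemma 3, the tree $G_{\{1\}}$ is match-free. So none of the systems has a solution in $F$. Apply Fact 1 to each system. This gives finitely many subgroups of finite index, and we choose a normal subgroup $N$ of finite index contained in all of them. A solution modulo $N$ would also solve the corresponding system with the enlarged subgroups $H'_c\supseteq H_cN$, which is impossible. Thus $G_N$ is finite and match-free. ∎

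## 4 Automata-Based Query Entailment

It remains to decide whether certificates exist. We use the automaton model of Bárány and Bojańczyk (2012).

**Alternating Automata on Graphs.** An automaton has an alphabet $\Sigma$, a finite set of states each of which is existential or universal, an initial state, and a rank for each state. A transition consists of a state, a symbol, an instruction *stay* or *move*, and a new state.

Acceptance of a $\Sigma$-labeled graph from a given node is defined by a game on pairs of a node and a state. The owner of the state picks a transition for the current label and, if the instruction is *move*, a neighbor. A player who cannot continue loses. The existential player wins an infinite play iff the largest rank seen infinitely often is even.

**Fact 2.** *Each of the following can be decided in time exponential in the number of states:*

1. *whether an automaton accepts some graph (Vardi 1998; Grädel and Walukiewicz 1999);*
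2. *whether it accepts some finite graph (Bojańczyk 2002; see Bárány and Bojańczyk 2012, Theorem 2).*

Here "exponential" means $2^{\mathrm{poly}}$, up to a polynomial in the size of the transition table. Our conventions on graphs are harmless, since an accepted graph can be replaced by a connected component of its bipartite double cover.

**General Picture.** We construct automata $\mathfrak A_{\mathcal K}$ and $\mathfrak A_\varphi$ that together recognize certificates, and an automaton $\mathfrak A_{\mathsf{str}}$ that checks stratification of finite certificates. All three have exponentially many states. Theorem 1 and Fact 2 then give our main result. The remaining calculations are in Appendix D.

**Theorem 2.** *PRPQ entailment over $\mathcal{SOQ}_{\mathsf{loop}}$ knowledge bases is 2ExpTime-complete, both over finite models and over unrestricted models. In particular, finite PRPQ entailment is 2ExpTime-complete for $\mathcal{SQ}$, $\mathcal{SOQ}$ and $\mathcal{SOI}$.*

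If there are no number restrictions and every disjunct is a single atom, the automata have only polynomially many states. This yields the following.

**Corollary 1.** *Finite satisfiability of $\mathcal{SOQ}_{\mathsf{loop}}$ knowledge bases without number restrictions is ExpTime-complete. The same holds for PDL with loops, with or without converse.*

**Encoding Certificates.** A disjunct has at most $2k$ variables. Hence there are at most $m\,(4|\mathsf{Pos}||S|)^k$ partial matches. Put

$$L=|\mathcal K|+|\varphi|+m\,(4|\mathsf{Pos}||S|)^k.$$

Let $\Sigma$ consist of all triples $(\mathcal M,\le,\Pi)$ that satisfy the conditions concerning a single node. That is, $\mathcal M$ is a bag, $\le$ is a preorder on its ports that contains its steps, and $\Pi$ is a set of partial matches satisfying (C2)–(C4) and (C6). A triple is described by $\mathrm{poly}(L)$ bits, so $\Sigma$ can be listed in time $2^{\mathrm{poly}(L)}$.

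Each automaton starts in a universal state that may move to any neighbor and so reaches every node. From there it may also stay and *launch* one of the checks below. Automata of this form are intersected by merging their initial states.

Let $\mathsf{accept}$ be a universal state without transitions. To *test* a property of the current label, we use an existential state that has a transition to $\mathsf{accept}$ exactly on the labels with that property. Ranks are 0 unless stated otherwise.

### 4.1 Knowledge Base Automaton $\mathfrak A_{\mathcal K}$

At a node $u$, the automaton launches the following checks.

- For (D1), take each fact $A(p)$ or $r(p,p')$ true in $\mathcal M_u$. Move universally, and test that the fact holds in the new bag if that bag contains its positions.
- For (D2), take each pair $p\rightsquigarrow_{\mathcal M_u}p'$. Move universally, and test that the new bag contains $p'$ if it contains $p$.
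- For (D3), take each $p\in\Delta_u$. Move existentially, and test that $p$ is fulfilled.
- For (D4), take each CI $A\sqsubseteq\mathsf{loop}(\mathfrak B_{s,t})$ and each $p\in A^{\mathcal M_u}$. Enter the state $\mathsf{go}\langle p,t,(p,s)\rangle$.

The states $\mathsf{go}\langle p,t,\xi\rangle$ and $\mathsf{step}\langle p,t,\xi\rangle$ are existential and have rank 1. From the former, the automaton moves to a neighbor and enters the latter. The latter has transitions only if $p$ is in the current bag. In that case it picks a step $\xi\to\xi'$ of the bag and stays. It enters $\mathsf{accept}$ if $\xi'=(p,t)$, and $\mathsf{go}\langle p,t,\xi'\rangle$ otherwise. Since the rank is odd, the existential player wins exactly by producing a finite walk as in (D4). We obtain:

**Lemma 5.** *The automaton $\mathfrak A_{\mathcal K}$ has $\mathrm{poly}(L)$ states. It accepts a $\Sigma$-labeled graph iff the bags form a graph decomposition.*

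### 4.2 Query Automata $\mathfrak A_\varphi$ and $\mathfrak A_{\mathsf{str}}$

The automaton $\mathfrak A_\varphi$ checks the two conditions of Definition 2 that relate neighbors.

- For (C1), take each pair $\xi\le_u\xi'$. Move universally to $v$, and test that $\xi\le_v\xi'$ if $\xi,\xi'\in P_v$.
- For (C5), take each $(q,X,\sigma)\in\Pi_u$. Move universally to $v$, and test that the triple is in $\Pi_v$ if the range of $\sigma$ lies in $P_v$.

The automaton $\mathfrak A_{\mathsf{str}}$ has universal states $\langle\xi,b\rangle$ of rank $b$, for $\xi\in\mathsf{Pos}\times S$ and $b\in\{0,1\}$. It launches $\langle\xi,0\rangle$ for every port $\xi$ of every node. At a node $u$ with $\xi\notin P_u$, the state $\langle\xi,b\rangle$ has no transitions. Otherwise it may move to a neighbor in state $\langle\xi,0\rangle$. It may also stay and enter $\langle\xi',b'\rangle$ for any $\xi'\ge_u\xi$, where $b'=1$ iff this inner arc is strict.

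The infinite plays in these states follow exactly the infinite paths of the port graph. So the universal player can win iff some path uses strict arcs infinitely often. In a finite port graph, this happens iff some strict arc lies on a closed path. We obtain:

**Lemma 6.** *The automata $\mathfrak A_\varphi$ and $\mathfrak A_{\mathsf{str}}$ have $\mathrm{poly}(L)$ states. A $\Sigma$-labeled graph decomposition is accepted by $\mathfrak A_\varphi$ iff it is a certificate. A finite certificate is accepted by $\mathfrak A_{\mathsf{str}}$ iff it is stratified.*

## 5 Discussion and Future Work

For PRPQs over $\mathcal{SQ}$, assuming finiteness changes the answers but not the combined complexity. Algorithmically, the whole difference is the automaton $\mathfrak A_{\mathsf{str}}$. The finite cover is needed only for correctness and is never computed. Lemma 4 uses no property of the logic except that certificates lift to covers, so it may be useful for other formalisms.

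The condition on counted roles cannot simply be dropped. For functional roles $r$ and $s$, the CI $\top\sqsubseteq\mathsf{loop}(r\cdot s\cdot r^-\cdot s^-)$ makes $r$ and $s$ commute, so tiling problems can be encoded.

Four questions remain. (*i*) The logic $\mathcal{SIQ}^-$ of Gogacz et al. (2019) is incomparable with ours, since it allows a role to be both counted and inverted. Our proof does not cover finite entailment for it, because Lemma 2 deletes edges of counted roles. (*ii*) We do not determine the data complexity of finite entailment. (*iii*) Fact 1, as stated, gives no bound on the size of a smallest finite countermodel. (*iv*) It would be interesting to extend Corollary 1 from loops to intersection of programs.

## References

Ash, C. J. 1991. Inevitable graphs: A proof of the type II conjecture and some related decision procedures. *Int. J. Algebra Comput.* 1(1):127–146.

Bárány, V., and Bojańczyk, M. 2012. Finite satisfiability for guarded fixpoint logic. *Inf. Process. Lett.* 112(10):371–375.

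Bednarczyk, B. J., and Swoboda, M. 2026. Towards finite satisfiability of PDL with loops. arXiv:2610.15632.

Bojańczyk, M. 2002. Two-way alternating automata and finite models. In *Proc. of ICALP-02*.

Calvanese, D.; Eiter, T.; and Ortiz, M. 2014. Answering regular path queries in expressive description logics via alternating tree-automata. *Inf. Comput.* 237:12–55.

Danecki, R. 1984. Propositional dynamic logic with strong loop predicate. In *Proc. of MFCS-84*.

Danielski, D., and Kieroński, E. 2019. Finite satisfiability of unary negation fragment with transitivity. In *Proc. of MFCS-19*.

Fischer, M. J., and Ladner, R. E. 1979. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.* 18(2):194–211.

Gogacz, T.; Gutiérrez-Basulto, V.; Ibáñez-García, Y.; Jung, J. C.; and Murlak, F. 2019. On finite and unrestricted query entailment beyond SQ with number restrictions on transitive roles. In *Proc. of IJCAI-19*.

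Gogacz, T.; Gutiérrez-Basulto, V.; Gutowski, A.; Ibáñez-García, Y.; and Murlak, F. 2020. On finite entailment of non-local queries in description logics. In *Proc. of KR-20*.

Göller, S.; Lohrey, M.; and Lutz, C. 2009. PDL with intersection and converse: Satisfiability and infinite-state model checking. *J. Symb. Log.* 74(1):279–314.

Grädel, E., and Walukiewicz, I. 1999. Guarded fixed point logic. In *Proc. of LICS-99*.

Gutiérrez-Basulto, V.; Ibáñez-García, Y.; and Jung, J. C. 2018. Answering regular path queries over SQ ontologies. In *Proc. of AAAI-18*. arXiv:2011.08816.

Gutiérrez-Basulto, V.; Gutowski, A.; Ibáñez-García, Y.; and Murlak, F. 2022. Finite entailment of UCRPQs over ALC ontologies. In *Proc. of KR-22*.

Gutiérrez-Basulto, V.; Ibáñez-García, Y.; Jung, J. C.; and Murlak, F. 2023. Answering regular path queries mediated by unrestricted SQ ontologies. *Artif. Intell.* 314:103808.

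Gutiérrez-Basulto, V.; Gutowski, A.; Ibáñez-García, Y.; and Murlak, F. 2024. Containment of graph queries modulo schema. *Proc. ACM Manag. Data* 2(2).

Gutowski, A. 2026. Theorem 1.1, as cited in (Bednarczyk and Swoboda 2026).

Herwig, B., and Lascar, D. 2000. Extending partial automorphisms and the profinite topology on free groups. *Trans. Amer. Math. Soc.* 352(5):1985–2021.

Otto, M. 2004. Modal and guarded characterisation theorems over finite transition systems. *Ann. Pure Appl. Log.* 130:173–205.

Pin, J.-E., and Reutenauer, C. 1991. A conjecture on the Hall topology for the free group. *Bull. London Math. Soc.* 23:356–362.

Ribes, L., and Zalesskii, P. A. 1993. On the profinite topology on a free group. *Bull. London Math. Soc.* 25:37–43.

Vardi, M. Y. 1998. Reasoning about the past with two-way automata. In *Proc. of ICALP-98*.

# Appendix

## A Proof of Lemma 1

Let $\mathcal I_0$ be a countermodel. Each of the four stages below preserves finiteness.

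*Stage 1 (One incoming counted role).* We split elements according to their incoming roles, as in (Gutiérrez-Basulto et al. 2022). Let $R$ consist of the counted role names and one dummy symbol. Define $\mathcal I$ on the domain

$$\mathsf{Ind}\cup\big((\Delta^{\mathcal I_0}\setminus\mathsf{Ind})\times R\big),$$

and let $\tau$ be the projection onto $\Delta^{\mathcal I_0}$. The original concept names and the uncounted roles are interpreted by their preimages under $\tau$. For counted $r$, put

$$\mathsf{In}_r^{\mathcal I}=\mathsf{Ind}\cup\big((\Delta^{\mathcal I_0}\setminus\mathsf{Ind})\times\{r\}\big),$$
$$r^{\mathcal I}=\{(d,e)\mid(\tau(d),\tau(e))\in r^{\mathcal I_0},\ e\in\mathsf{In}_r^{\mathcal I}\}.$$

Transitive roles remain transitive, and $\mathcal A$ and (T1) clearly hold. For counted $r$, the map $\tau$ is a bijection from the $r$-successors of $d$ to those of $\tau(d)$. This gives (T2) and (T3).

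For (T4) at an element $d$, choose a right inverse of $\tau$ that maps $\tau(d)$ to $d$. It preserves tests and uncounted roles, so it lifts the required loop from $\tau(d)$ to $d$.

Finally, $\tau$ is a homomorphism on the original signature, so $\mathcal I\not\models\varphi$. Thus $\mathcal I$ is a countermodel in which each element outside $\mathsf{Ind}$ belongs to at most one $\mathsf{In}_r$.

*Stage 2 (Small closed sets).* Call a subset of $\Delta^{\mathcal I}$ *closed* if it contains $\mathsf{Ind}$ and is closed under $\rightsquigarrow_{\mathcal I}$. Let $\mathsf{cl}(Y)$ be the least closed superset of $Y$. We claim that $|\mathsf{cl}(Y)|\le W$ whenever $|Y|\le\mu$.

Take a shortest chain $d_0\rightsquigarrow\dots\rightsquigarrow d_\ell$ from $Y\cup\mathsf{Ind}$ to a given element. Then $d_1,\dots,d_\ell\notin\mathsf{Ind}$. For $0<i<\ell$, the element $d_i$ belongs to $\mathsf{In}_r$ both for the role of the link into it and for the role of the link out of it. Hence all links use the same transitive role.

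If the links out of $d_i$ and $d_j$, with $i<j$, were due to the same CI, transitivity would give $d_i\rightsquigarrow d_{j+1}$ and a shorter chain. So $\ell\le\theta$. Each element has at most $\nu$ successors under $\rightsquigarrow$. Therefore

$$|\mathsf{cl}(Y)|\le(|Y|+|\mathsf{Ind}|)\sum_{i\le\theta}\nu^i\le W.$$

*Stage 3 (The decomposition).* A *chart* is an injective partial map $f$ from $\mathsf{Pos}$ to $\Delta^{\mathcal I}$ that is the identity on $\mathsf{Ind}$ and has a closed image of size at most $W$. Charts exist by Stage 2. Let $\mathcal M_f$ be the interpretation induced on the image of $f$, pulled back along $f$. It is a bag, since the conditions on bags pass from $\mathcal I$ to induced subinterpretations that contain $\mathsf{Ind}$.

Two charts are *compatible* if they agree on their common domain and the image of this common domain is closed. We have the following extension property.

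> (E) For every chart $f$ and every $Y\subseteq\Delta^{\mathcal I}$ with $|Y|\le\mu$, there is a chart $g$ compatible with $f$ whose image is $\mathsf{cl}(Y)$, and in which all elements of $\mathsf{cl}(Y)\cap\mathrm{im}(f)$ keep their positions.

Indeed, the other elements of $\mathsf{cl}(Y)$ can be given positions outside the domain of $f$, because $|\mathsf{Pos}|=2W$. The common domain then has image $\mathsf{cl}(Y)\cap\mathrm{im}(f)$, which is closed.

Take the graph with nodes $(f,0)$ and $(f,1)$ for every chart $f$, both with bag $\mathcal M_f$. Join $(f,0)$ and $(g,1)$ iff $f$ and $g$ are compatible. Let $G$ be any connected component. The second coordinate only serves to avoid self-loops, and we omit it from now on.

Conditions (D1) and (D2) follow from compatibility and injectivity. For (D3), apply (E) to the set consisting of $f(p)$ and $n$ witnesses for each CI $A\sqsubseteq(\geqslant n\ r.B)$ with $f(p)\in A^{\mathcal I}$.

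For (D4), take steps $(d_0,s_0)\to\dots\to(d_\ell,s_\ell)$ in $\mathcal I$ from $(f(p),s)$ to $(f(p),t)$. Put $f_0=f$, and obtain $f_i$ from $f_{i-1}$ by applying (E) to $\{d_0,d_{i-1},d_i\}$. Then $d_0$ has position $p$ in every $f_i$, and $d_{i-1}$ has the same position in $f_{i-1}$ and $f_i$. So the walk $f_0,\dots,f_\ell$ and the pairs $\xi_i=(f_i^{-1}(d_i),s_i)$ satisfy (D4).

*Stage 4 (The annotations).* For a port $\xi=(p,s)$, write $f(\xi)=(f(p),s)$. Define

$$\xi\le_f\xi'\quad\text{iff}\quad f(\xi)\Rightarrow_{\mathcal I}f(\xi').$$

Put $(q,X,\sigma)$ into $\Pi_f$ iff there is a map $\pi:X\to\Delta^{\mathcal I}$ such that:

- $\pi$ satisfies all atoms of $q$ that have both variables in $X$;
- $(\pi(x),s)\Rightarrow_{\mathcal I}f(\sigma(\beta))$ for each leaving atom $\beta=\mathfrak B_{s,t}(x,y)$;
- $f(\sigma(\beta))\Rightarrow_{\mathcal I}(\pi(x),t)$ for each entering atom $\beta=\mathfrak B_{s,t}(y,x)$.

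Conditions (C1) and (C5) hold because neighboring charts agree on shared positions. For (C2), take $\pi(x)=f(p)$. Condition (C3) follows from transitivity of $\Rightarrow_{\mathcal I}$. For (C4), take the union of the two maps. An atom $\beta\in\partial Y\cap\partial Z$ leaves one of the two sets and enters the other, so its two runs concatenate at $f(\sigma_Y(\beta))$. Condition (C6) holds because $\mathcal I\not\models\varphi$.

Every arc $(f,\xi)\to(g,\xi')$ of the port graph satisfies $f(\xi)\Rightarrow_{\mathcal I}g(\xi')$. If an inner arc $(f,\xi)\to(f,\xi')$ lies on a closed path, then the rest of that path gives $f(\xi')\Rightarrow_{\mathcal I}f(\xi)$. So the arc is not strict, and the certificate is stratified. ∎

## B Proof of Lemma 2

Let $G$ be a match-free certificate. On the pairs $(u,p)$ with $p\in\Delta_u$, take the least equivalence that identifies $(u,p)$ and $(v,p)$ for neighbors $u,v$. Write $[u]_p$ for the class of $(u,p)$. Thus $[u]_p=[v]_{p'}$ iff $p=p'$ and some walk from $u$ to $v$ has $p$ in all its bags. In particular, distinct positions give distinct classes. For $a\in\mathsf{Ind}$, the class $[u]_a$ does not depend on $u$, and we identify it with $a$.

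Define a structure $\mathcal I_G$ on these classes. Put $[u]_p\in A^{\mathcal I_G}$ iff $p\in A^{\mathcal M_u}$, which is well defined by (D1). Each $(p,p')\in r^{\mathcal M_u}$ gives an $r$-edge $([u]_p,[u]_{p'})$, which we say *stems from* $u$.

Every step in $\mathcal I_G$ comes from a step in some bag, and hence from an inner arc by (C1). Different representatives of one element are linked by crossing arcs. So a match of a disjunct in $\mathcal I_G$ would give a port match. Therefore $\mathcal I_G\not\models\varphi$, and $\mathcal I_G^+\not\models\varphi$ by $(*)$.

Using (D3), choose for each element $d$ a node $\mathsf{home}(d)=u$ such that $d=[u]_p$ and $p$ is fulfilled in $\mathcal M_u$. For counted $r$, *retain* an $r$-edge $(d,e)$ only if it stems from $\mathsf{home}(d)$. Retain all edges of uncounted roles. Let $\mathcal J$ result from keeping the retained edges and closing the transitive roles. Then $\mathcal J$ is contained in $\mathcal I_G^+$, so $\mathcal J\not\models\varphi$. It is finite if $G$ is. We show that $\mathcal J\models\mathcal K$.

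- The ABox and (T1) hold because they hold in every bag, including the homes of the individuals.
- The CIs (T3) hold at $d$ because the witnesses in $\mathsf{home}(d)$ are retained and remain distinct.
- For (T4), the steps provided by (D4) compose to a run in $\mathcal J$, as they involve only tests and uncounted roles. The run ends in $[u_\ell]_p=[u_0]_p$.
- A CI $A\sqsubseteq\forall r.A$ holds along each retained edge, and hence along paths of retained edges.

It remains to treat a CI $A\sqsubseteq(\leqslant n\ r.B)$. Since home bags satisfy it, the following claim suffices.

*Claim.* Let $d=[u]_p\in A^{\mathcal J}$, where $u=\mathsf{home}(d)$. If $(d,e)\in r^{\mathcal J}$ and $e\in B^{\mathcal J}$, then $e=[u]_{p''}$ for some $p''$ with $(p,p'')\in r^{\mathcal M_u}$.

*Proof of the Claim.* We use induction on the length of a path of retained $r$-edges from $d$ to $e$, for all $d$ simultaneously. Length 1 is immediate, and this covers non-transitive $r$.

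Otherwise $r$ is transitive, and the path starts with an edge from $d$ to some $d'=[u]_{p'}$ with $(p,p')\in r^{\mathcal M_u}$. Since $\mathcal M_u$ is a bag, $p'$ satisfies $A\sqcap\mathsf{In}_r$. Let $v=\mathsf{home}(d')$. By the induction hypothesis, $e=[v]_{p''}$ with $(p',p'')\in r^{\mathcal M_v}$. Hence $p'\rightsquigarrow_{\mathcal M_v}p''$.

Follow a walk from $v$ to $u$ whose bags all contain $p'$. At each edge of the walk, (D2) puts $p''$ into the next bag. By (D1), both $r(p',p'')$ and $p'\rightsquigarrow p''$ hold there. Thus $e=[u]_{p''}$ and $(p',p'')\in r^{\mathcal M_u}$. Transitivity of $r^{\mathcal M_u}$ gives $(p,p'')\in r^{\mathcal M_u}$. ∎

## C Proof of Lemma 3

Let $G$ be a certificate whose graph is a tree.

*Claim 1.* If there is a path from $(u,\xi)$ to $(u,\xi')$, then $\xi\le_u\xi'$.

*Proof of Claim 1.* We use induction on the number of crossing arcs. If there are none, the claim holds because $\le_u$ is a preorder. Otherwise, consider a visit of the path to a node $w'$ at maximal distance from $u$. The path arrives from the neighbor $w$ of $w'$ that is closer to $u$, follows inner arcs, and returns to $w$. So it has a segment

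$$(w,\zeta),(w',\zeta),\dots,(w',\zeta'),(w,\zeta')$$

with $\zeta\le_{w'}\zeta'$. By (C1), $\zeta\le_w\zeta'$. The segment can therefore be replaced by one inner arc, and the induction hypothesis applies.

Now suppose that $(u_x,p_x)_x$ is a port match of a disjunct $q$. Call a map $\sigma:\partial X\to P_u$ *valid at $u$* if:

- for each leaving atom $\beta=\mathfrak B_{s,t}(x,y)$, there is a path from $(u_x,(p_x,s))$ to $(u,\sigma(\beta))$;
- for each entering atom $\beta=\mathfrak B_{s,t}(y,x)$, there is a path from $(u,\sigma(\beta))$ to $(u_x,(p_x,t))$.

*Claim 2.* If $X\ne\emptyset$ and $\sigma:\partial X\to P_u$ is valid at $u$, then $(q,X,\sigma)\in\Pi_u$.

*Proof of Claim 2.* We use induction on $\sum_{x\in X}(1+\mathrm{dist}(u,u_x))$ and distinguish three cases.

*Case 1: $X=\{x\}$ and $u_x=u$.* By Claim 1, the premise of (C2) holds for $p_x$. By validity and Claim 1, Condition (C3) leads from the resulting partial match to $(q,X,\sigma)$.

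*Case 2: all $u_x$ with $x\in X$ lie in one component of $G-u$.* Let $v$ be the neighbor of $u$ in this component. For each $\beta\in\partial X$, the path given by validity crosses the edge between $v$ and $u$, at some port $\sigma'(\beta)\in P_u\cap P_v$. The map $\sigma'$ is valid at $v$. So $(q,X,\sigma')\in\Pi_v$ by the induction hypothesis, and $(q,X,\sigma')\in\Pi_u$ by (C5). By Claim 1, we have $\sigma'(\beta)\le_u\sigma(\beta)$ for leaving atoms and $\sigma(\beta)\le_u\sigma'(\beta)$ for entering atoms. Now apply (C3).

*Case 3: otherwise.* Then $X$ can be partitioned into non-empty sets $Y,Z$ such that, for all $y\in Y$ and $z\in Z$, every walk between $u_y$ and $u_z$ visits $u$. If $u_x=u$ for some $x\in X$, take $Y=\{x\}$. If not, let $Y$ consist of the variables placed in one component of $G-u$.

For each atom $\beta$ between $Y$ and $Z$, a path witnessing $\beta$ in the port match passes through some vertex $(u,\xi)$. Put $\sigma_Y(\beta)=\sigma_Z(\beta)=\xi$. All other atoms of $\partial Y$ and $\partial Z$ belong to $\partial X$, and on them we let $\sigma_Y$ and $\sigma_Z$ agree with $\sigma$. Both maps are valid at $u$. The induction hypothesis and (C4) give $(q,X,\sigma)\in\Pi_u$. This proves Claim 2.

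For $X=\mathsf{var}(q)$, the empty map is valid at every node. Claim 2 thus contradicts (C6), so no port match exists. ∎

## D Proofs of Theorem 2 and Corollary 1

By Theorem 1 and Lemmas 5 and 6:

- $\mathcal K\not\models\varphi$ iff $\mathfrak A_{\mathcal K}\wedge\mathfrak A_\varphi$ accepts some graph;
- $\mathcal K\not\models_{\mathsf{fin}}\varphi$ iff $\mathfrak A_{\mathcal K}\wedge\mathfrak A_\varphi\wedge\mathfrak A_{\mathsf{str}}$ accepts some finite graph.

These automata have $\mathrm{poly}(L)$ states and can be written down in time $2^{\mathrm{poly}(L)}$. By Fact 2, both problems are decidable in time $2^{\mathrm{poly}(L)}$.

*Theorem 2.* The parameters $\theta$, $k$, $|S|$ and $|\mathsf{Ind}|$ are polynomial in the input, and $\mu$, $\nu$ and $m$ are at most exponential. Hence $W$ and $L$ are at most exponential, which gives the upper bounds. Both problems are 2ExpTime-hard already for $\mathcal{ALC}$. For unrestricted models see (Calvanese, Eiter, and Ortiz 2014), and for finite models see (Gutiérrez-Basulto et al. 2022, Theorem 1). ∎

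*Corollary 1.* A KB has a finite model iff it does not finitely entail $\exists x\,B?(x,x)$, for a fresh concept name $B$. Normalization adds one single-atom disjunct for each loop concept, so $k=1$ and $m$ is polynomial. Without number restrictions we have $\theta=0$ and $\mu=3$, so $W=|\mathsf{Ind}|+3$. Thus $L$ is polynomial, and the procedure runs in exponential time.

A formula of PDL with loops and converse translates in polynomial time into a concept $C$ without number restrictions, using the abbreviation $\exists\mathcal E.C'$ from Section 2. The formula is finitely satisfiable iff $(\{A\sqsubseteq C\},\{A(a)\})$ has a finite model, for a fresh $A$. The lower bound is inherited from PDL, which is ExpTime-hard and has the finite model property (Fischer and Ladner 1979). ∎
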